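\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{introcon}{Conjecture}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Irrational Fano Manifolds of Small Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08, Secondary 14J45, 14M25, 14E30.}

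\begin{abstract}
In this article, we show that M\textsuperscript{c}Kernan's conjecture on the rationality of varieties of complexity less than $2$ fails for smooth varieties, and even for Fano manifolds. The previously known counterexamples are singular. We construct smooth projective varieties of absolute complexity $3/2$ that are not stably rational in every dimension $n\geq 4$. Furthermore, for $n\geq 10$, they can be chosen to be Fano. Thus, the constant $3/2$ in the rationality criterion of Brown, M\textsuperscript{c}Kernan, Svaldi, and Zong is optimal among Fano manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over the field of complex numbers. A variety whose anticanonical class splits into many pieces tends to have simple geometry. For instance, the boundary of a $\qq$-factorial projective toric variety $X$ has $\dim X+\rho(X)$ components. Given a boundary $B$ on any $\qq$-factorial projective variety $X$, we write $|B|$ for the sum of its coefficients and call
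\[
c(X,B):=\dim X+\rho(X)-|B|
\]
the {\em complexity} of the pair. The infimum of $c(X,B)$ over all log Calabi--Yau pairs $(X,B)$ is the {\em absolute complexity} $\hat{c}(X)$. The following statement was conjectured by Shokurov~\cite{Sho00} and proved by Brown, M\textsuperscript{c}Kernan, Svaldi, and Zong~\cite{BMSZ18}.

\begin{introthm}\label{introthm:toric}
Let $X$ be a $\qq$-factorial projective variety and let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef. Then, we have $c(X,B)\geq 0$. If $c(X,B)<1$, then $X$ is toric.
\end{introthm}

The value $1$ is attained by a smooth quadric threefold with three general hyperplane sections. This variety is not toric, but it is still rational. On the other hand, an elliptic curve with empty boundary and a smooth cubic threefold with two general hyperplane sections have complexity $2$, and both are irrational. M\textsuperscript{c}Kernan~\cite{McK01} proposed that $2$ is the threshold for rationality.

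\begin{introcon}\label{conj:rational}
Let $X$ be a $\qq$-factorial projective variety and let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef. If $c(X,B)<2$, then $X$ is rational.
\end{introcon}

The conjecture fails for singular varieties (see~\cite{Kar13} and~\cite[\S 7]{BMSZ18}). However, a resolution of singularities may increase the complexity, so singular counterexamples do not decide the smooth case (see Example~\ref{ex:singular}). In fact, one half of the open range $1\leq c(X,B)<2$ holds for smooth varieties, due to the following criterion~\cite[Theorem 1.8]{BMSZ18}.

\begin{introthm}\label{introthm:BMSZ-rational}
Let $X$ be a $\qq$-factorial projective variety whose class group has no $2$-torsion. Let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef. If $c(X,B)<\frac{3}{2}$, then $X$ is rational.
\end{introthm}

Varieties of small complexity have been studied further since then. Enwright, Li, and Y\'a\~nez~\cite{ELY25} proved that a Fano variety of absolute complexity $1$ is of cluster type up to a quasi-\'etale double cover, and that no value strictly between $1$ and $\frac32$ occurs. Moraga~\cite{Mor26} proved that the absolute complexity of a klt Fano variety bounds its degree of irrationality. For the nef complexity, an analogous invariant that counts nef Cartier divisors, Watanabe~\cite{Wat26} classified the Fano manifolds with value less than $2$. All of them are rational, and none has value strictly between $1$ and $2$. To the best of our knowledge, Conjecture~\ref{conj:rational} remained open for smooth varieties in the range $\frac32\leq c(X,B)<2$.

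Our first theorem settles this problem in the negative.

\begin{introthm}\label{introthm:smooth}
For every $n\geq 4$, there exists a smooth projective variety $X$ of dimension $n$ satisfying the following conditions:
\begin{enumerate}
\item $X$ is of Fano type,
\item $\hat{c}(X)=\frac32$, and this value is attained by a log Calabi--Yau pair, and
\item $X$ is not stably rational.
\end{enumerate}
\end{introthm}

One may hope to rescue the conjecture by asking $-K_X$ to be ample. The next theorem shows that this is not possible.

\begin{introthm}\label{introthm:Fano}
For every $n\geq 10$, there exists a smooth Fano variety $X$ of dimension $n$ with $\hat{c}(X)=\frac32$ that is not stably rational.
\end{introthm}

In particular, unlike the nef complexity, the absolute complexity of a Fano manifold can lie strictly between $1$ and $2$. Since the Picard group of a Fano manifold is torsion-free, Theorem~\ref{introthm:BMSZ-rational} and Theorem~\ref{introthm:Fano} determine the exact threshold.

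\begin{introcor}\label{introcor:threshold}
The smallest absolute complexity of an irrational Fano manifold is $\frac32$. The same holds for Fano manifolds that are not stably rational.
\end{introcor}

Our varieties are double covers of toric manifolds. If the branch divisor degenerates to a sum of three torus invariant prime divisors and the Picard rank does not grow, then the cover has complexity at most $\frac32$. The main point is to find toric manifolds on which such a branch divisor is smooth, and yet has enough monomials to force irrationality. We use towers of three projective bundles, for which the double cover is a quadric surface bundle.

To obstruct stable rationality, we use the degeneration method of Voisin~\cite{Voi15} and Colliot-Th\'el\`ene and Pirutka~\cite{CTP16}, in the form given by Schreieder~\cite{Sch19}. The unramified classes that we need go back to Colliot-Th\'el\`ene and Ojanguren~\cite{CTO89} and to Hassett, Pirutka, and Tschinkel~\cite{HPT18}. Proposition~\ref{prop:quadric} is a Newton polytope variant of Schreieder's construction of twisted subforms of Pfister forms~\cite{Sch19,Sch21}, and its proof follows his ideas.

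\section{Preliminaries}

In this section, we bound the complexity of certain double covers and recall the obstruction to stable rationality. We use the terminology of~\cite{KM98} for singularities of pairs and that of~\cite{CLS11} for toric varieties.

\subsection{Complexity of double covers}
In this subsection, we explain how three invariant divisors with even sum give rise to a boundary of small complexity.

\begin{definition}
A projective pair $(X,B)$ is {\em log Calabi--Yau} if it is log canonical and $K_X+B\sim_\rr 0$. A projective variety $X$ is of {\em Fano type} if there is a klt pair $(X,B')$ with $-(K_X+B')$ ample.
\end{definition}

\begin{lemma}\label{lem:double-cover}
Let $W$ be a smooth projective toric variety with toric boundary $\Delta$. Let $D_1,D_2,D_3$ be distinct components of $\Delta$ such that $D_1+D_2+D_3\sim 2A$ for a Cartier divisor $A$. Let $\Lambda\subseteq |2A|$ be a linear system containing $D_1+D_2+D_3$. Assume that a general member $G\in\Lambda$ is smooth, and let $\pi\colon X\rightarrow W$ be the double cover branched along $G$. Then the following statements hold:
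\begin{enumerate}
\item There is a log Calabi--Yau pair $(X,B)$ with $c(X,B)\leq \frac32+\rho(X)-\rho(W)$.
\item The variety $X$ is smooth and of Fano type.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $X$ is smooth and connected, as $G$ is smooth and non-empty. Set $G_0:=D_1+D_2+D_3$ and $\Gamma:=\Delta-\frac12G_0$. The pair $(W,\Gamma+\frac12G_0)=(W,\Delta)$ is log canonical. By the semicontinuity of log canonical thresholds~\cite[\S 9.5.D]{Laz04}, the pair $(W,\Gamma+\frac12G)$ is log canonical for general $G\in\Lambda$. Set $B:=\pi^*\Gamma$. Then, we have
\[
K_X+B\sim_\qq\pi^*\left(K_W+\Gamma+\tfrac12G\right)\sim_\qq 0,
\]
and $(X,B)$ is log canonical by~\cite[Proposition 5.20]{KM98}. Since $\Delta$ has $\dim W+\rho(W)$ components, we get
\[
|B|\geq|\Gamma|=\dim W+\rho(W)-\tfrac32.
\]
This gives (1).

Let $H$ be an effective ample divisor on $W$ with support $\Delta$. For small $\epsilon>0$, the divisor $B':=B-\epsilon\pi^*H$ satisfies $0\leq B'\leq(1-\delta)B$ for some $\delta>0$. As $X$ is smooth, the pair $(X,B')$ is klt. Moreover, $-(K_X+B')\sim_\rr\epsilon\pi^*H$ is ample. This gives (2).
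\end{proof}

\subsection{Symbols and degenerations}\label{subsec:symbols}
In this subsection, all fields contain $\overline{\qq}$. For a field $F$, we write $H^r(F)$ for the Galois cohomology group $H^r(F,\zz/2)$. Given $a_1,\dots,a_r\in F^*$, the {\em symbol} $(a_1,\dots,a_r)\in H^r(F)$ is the cup product of their classes in $H^1(F)=F^*/F^{*2}$. For $\kappa\in\zz^r$, we write $a^\kappa:=a_1^{\kappa_1}\cdots a_r^{\kappa_r}$. We use the following standard facts (see~\cite{GS06} for (S1)--(S4) and~\cite{EL72} for (S5)).

\begin{enumerate}
\item[(S1)] Symbols are multilinear, and they are alternating because $-1$ is a square. Hence, a monomial substitution in ${\rm GL}_r(\zz)$ does not change $(a_1,\dots,a_r)$.
\item[(S2)] If $u_1,\dots,u_r$ are independent variables, then $(u_1,\dots,u_r)$ is nonzero in $H^r(F(u_1,\dots,u_r))$. If $F'/F$ is purely transcendental, then $H^r(F)\rightarrow H^r(F')$ is injective.
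\item[(S3)] If $F$ has transcendence degree less than $r$ over $\cc$, then $H^r(F)=0$.
\item[(S4)] Let $L$ be a complete discretely valued field with valuation ring $\mathcal{O}\supset\overline{\qq}$ and residue field $k$. Then $H^r_{\text{\'et}}(\mathcal{O},\zz/2)\simeq H^r(k)$, and this group injects into $H^r(L)$. In particular, a symbol of units vanishes over $L$ if and only if the symbol of their residues vanishes over $k$.
\item[(S5)] If the Pfister form $\sum_{e\in\{0,1\}^r}a^e\xi_e^2$ has a non-trivial zero over $F$, then $(a_1,\dots,a_r)=0$ in $H^r(F)$.
\end{enumerate}

\begin{definition}
Let $Y$ be a complex variety. A class in $H^r(\cc(Y))$ is {\em unramified} if its residue at every divisorial valuation of $\cc(Y)$ is zero.
\end{definition}

The residue of a class at a valuation is zero if the class vanishes over the completion, or if it is a symbol of units. The next theorem is a special case of~\cite[Proposition 3.1]{Sch19}, combined with the fact that a very general fiber of a family degenerates to any given fiber~\cite[\S 2]{Sch19}.

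\begin{theorem}\label{thm:degeneration}
Consider a flat projective family over an irreducible complex variety whose general fiber is smooth and connected. Let $Y$ be an integral fiber and let $\tau\colon Y'\rightarrow Y$ be a resolution. Assume that, for some $r\geq1$, there is a nonzero unramified class $\gamma\in H^r(\cc(Y))$ whose restriction to the generic point of every subvariety $E\subseteq\tau^{-1}(Y_{\rm sing})$ is zero. Then, a very general fiber is not stably rational.
\end{theorem}

\begin{remark}\label{rem:valuations}
The condition on the restrictions holds if $\gamma$ vanishes over the completion of $\cc(Y)$ at every divisorial valuation centered in $Y_{\rm sing}$. Indeed, given $E$, let $\nu$ be the order of vanishing along $E$. By (S4), the restriction of $\gamma$ to the residue field of $\nu$ is zero. This field is purely transcendental over $\cc(E)$, so we conclude by (S2).
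\end{remark}

\section{Double covers of projective towers}\label{sec:construction}

In this section, we construct the varieties and compute their invariants. Throughout the section, we fix integers $a\geq1$, $p\geq1$, and $q\geq0$.

\begin{definition}\label{def:tower}
Consider the polynomial ring in the variables $b_0,\dots,b_p$, $c_0,\dots,c_q$, $y,z,w,t$, graded by $\zz^3$ according to the columns of the following table:
\[
\begin{array}{rrrrrr}
b_i & c_j & y & z & w & t\\ \hline
1 & -a & 0 & -1 & 1 & 0\\
0 & 1 & 1 & 0 & -1 & -2\\
0 & 0 & 0 & 1 & 1 & 1
\end{array}
\]
We let $W$ be the quotient by $\mathbb{G}_m^3$ of the complement of
\[
\{b_0=\dots=b_p=0\}\cup\{c_0=\dots=c_q=y=0\}\cup\{z=w=t=0\}.
\]
\end{definition}

The variety $W$ is a smooth projective toric variety of dimension $p+q+3$ with $\Pic(W)=\zz^3$. It is a tower
\[
W\longrightarrow S\longrightarrow\pp^p,
\]
where $S\rightarrow\pp^p$ is a $\pp^{q+1}$-bundle with fiber coordinates $c_0,\dots,c_q,y$ and $W\rightarrow S$ is a $\pp^2$-bundle with fiber coordinates $z,w,t$. The first two rows of the table identify $\Pic(S)$ with $\zz^2$. The class $(1,0)$ is the pull-back of a hyperplane. The class $(0,1)$ is ample over $\pp^p$, and it is generated by the sections $y$ and $b_i^ac_j$. Hence, a class $(i,j)$ on $S$ is base point free if $i,j\geq0$ and ample if $i,j>0$.

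Set $A:=(0,0,1)\in\Pic(W)$. The key property of the grading is that
\begin{equation}\label{eq:three-divisors}
\deg(yzw)=2A.
\end{equation}
A section of $2A$ has the form
\begin{equation}\label{eq:g}
g=g_{zz}z^2+g_{ww}w^2+g_{tt}t^2+g_{zw}zw+g_{zt}zt+g_{wt}wt,
\end{equation}
where the six coefficients are sections on $S$ of degrees
\[
(2,0),\quad(-2,2),\quad(0,4),\quad(0,1),\quad(1,2),\quad(-1,3),
\]
respectively. We let $X_g$ be the hypersurface $x^2=g$ in the total space of $A$, and we write $\pi\colon X_g\rightarrow W$ for the projection. The schemes $X_g$ are finite and flat over $W$, and they form a flat projective family over $H^0(W,2A)$.

\begin{lemma}\label{lem:smooth}
For general $g$, the divisor $\{g=0\}\subset W$ is smooth.
\end{lemma}

\begin{proof}
The classes $(2,0)$ and $(0,4)$ are base point free on $S$, so the base locus of $|2A|$ lies in $\{z=t=0\}$. The monomials $b_i^{2a-2}c_j^2w^2$ are sections of $2A$. Thus, the base locus lies in
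\[
Z:=\{z=t=c_0=\dots=c_q=0\}.
\]
By Bertini's theorem, it is enough to check smoothness along $Z$. Both $y$ and $w$ are nonzero along $Z$. Let $\lambda\neq0$ be the coefficient of $yzw$ in $g$. Every monomial of degree $(0,1)$ other than $y$ is divisible by some $c_j$. Hence, along $Z$ we have
\[
\frac{\partial g}{\partial z}=g_{zw}w=\lambda yw\neq0.\qedhere
\]
\end{proof}

The branch divisor is not ample, so we compute the Picard group directly.

\begin{lemma}\label{lem:picard}
For general $g$, we have $\Pic(X_g)\simeq\zz^3$.
\end{lemma}

\begin{proof}
Let $f\colon X_g\rightarrow S$ be the projection. Its fibers are the quadric surfaces $x^2=g(z,w,t)$ in $\pp^3$. Such a fiber is geometrically integral whenever the ternary form~\eqref{eq:g} has rank at least $2$. This is the case outside the common zero locus of
\[
M_1:=g_{zw}^2-4g_{zz}g_{ww}\quad\text{and}\quad M_2:=g_{zt}^2-4g_{zz}g_{tt}.
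\]
For general $g$, the section $M_1$ is nonzero, and it does not involve $g_{zt}$. Since $(1,2)$ is base point free, a general choice of $g_{zt}$ ensures that $M_2$ does not vanish on any component of $\{M_1=0\}$. So the fibers of $f$ are geometrically integral outside a subset of codimension at least $2$ in $S$. As $f$ is equidimensional, every vertical prime divisor is the pull-back of a divisor on $S$. Since $X_g$ is smooth, we obtain an exact sequence
\[
0\longrightarrow\Pic(S)\longrightarrow\Pic(X_g)\longrightarrow\Pic(X_\eta)\longrightarrow0,
\]
where $X_\eta$ is the generic fiber of $f$.

Let $\delta$ be the determinant of the form~\eqref{eq:g}. It is a polynomial of degree $(0,6)$. The squares form a closed subset of the space of such polynomials. For
\[
g=b_0b_1z^2+b_0^{2a-2}c_0^2w^2+y^4t^2,
\]
the polynomial $\delta$ is not a square. Hence, it is not a square for general $g$. Therefore, $X_\eta$ is a smooth quadric surface whose discriminant $\delta/y^6$ is not a square in $\cc(S)$. The Galois group exchanges its two rulings, so $\Pic(X_\eta)\simeq\zz$. The lemma follows.
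\end{proof}

\begin{lemma}\label{lem:fano}
If $(a,p,q)=(1,5,2)$ and $g$ is general, then $X_g$ is a smooth Fano variety of dimension $10$.
\end{lemma}

\begin{proof}
The class $-K_W$ is the sum of the degrees of the variables, which is $(3,1,3)$. Thus, we have $-K_{X_g}\sim\pi^*N$, where
\[
N:=-K_W-A=(3,1,2).
\]
As $\pi$ is finite, it is enough to prove that $N$ is positive on every torus invariant curve of $W$. Such a curve lies in a fiber of $W\rightarrow S$, or in one of the three sections on which only one of $z,w,t$ is nonzero. The restriction of $N$ to a fiber is $\mathcal{O}_{\pp^2}(2)$. Its restrictions to the three sections are given by
\[
N-2\deg z=(5,1,0),\quad N-2\deg w=(1,3,0),\quad N-2\deg t=(3,5,0).
\]
These classes are ample on $S$.
\end{proof}

We summarize what we know about the complexity.

\begin{proposition}\label{prop:complexity}
For general $g$, the variety $X_g$ is smooth, of Fano type, and of dimension $p+q+3$. Its Picard group is torsion-free. Furthermore, there is a log Calabi--Yau pair $(X_g,B)$ with $c(X_g,B)\leq\frac32$.
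\end{proposition}

\begin{proof}
By~\eqref{eq:three-divisors} and Lemma~\ref{lem:smooth}, we may apply Lemma~\ref{lem:double-cover} to the divisors $\{y=0\}$, $\{z=0\}$, $\{w=0\}$ and to $\Lambda=|2A|$. By Lemma~\ref{lem:picard}, the group $\Pic(X_g)$ is free and $\rho(X_g)=\rho(W)$.
\end{proof}

\section{Stable irrationality}

In this section, we prove Theorem~\ref{introthm:smooth} and Theorem~\ref{introthm:Fano}. In subsection~\ref{subsec:quadrics}, we produce unramified classes on certain affine quadrics. In subsection~\ref{subsec:special}, we find these quadrics inside special members of the family $X_g$.

\subsection{Affine quadrics}\label{subsec:quadrics}
In this subsection, we fix $r\geq2$ and set $K:=\cc(u_1,\dots,u_r)$.

\begin{proposition}\label{prop:quadric}
Let $I\subset\{0,1\}^r$ be a subset with at least two elements. Let $h\in\qq[u_1,\dots,u_r]$ and $\mu\in\zz^r$. Assume the following conditions:
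\begin{itemize}
\item $h=\sum_{e\in\{0,1\}^r\setminus I}u^eh_e^2$ for some polynomials $h_e$,
\item $\mu$ lies in the interior in $\rr^r$ of the Newton polytope of $h$, and
\item $\mu$ is congruent modulo $2$ to an element of $I$.
\end{itemize}
Let $s\in\cc$ be a transcendental number, and let $Q\subset\Aff^I_K$ be the affine quadric
\begin{equation}\label{eq:quadric}
\sum_{e\in I}u^e\xi_e^2+u^\mu+sh=0.
\end{equation}
Set $\gamma:=(u_1,\dots,u_r)\in H^r(K(Q))$. Then the following statements hold:
\begin{enumerate}
\item Let $\nu$ be a divisorial valuation of $K(Q)$ over $\cc$. Either $\nu$ is trivial on $K$ and has a center on $Q$, or $\gamma$ vanishes over the completion of $K(Q)$ at $\nu$.
\item The class $\gamma$ is unramified.
\item The class $\gamma$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u^\mu+sh\neq0$ and $|I|\geq2$, the quadric $Q$ is smooth and geometrically integral. We divide the proof into three steps. In the first two, $L$ is the completion of $K(Q)$ at $\nu$ and $k$ is its residue field. We consider the linear function $\ell\colon\zz^r\rightarrow\zz$ given by $\ell(\kappa):=\nu(u^\kappa)$.\\

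\noindent{\it Step 1:} In this step, we prove that $\gamma$ vanishes over $L$ if $\ell\neq0$.\\

Choose a basis $\kappa_1,\dots,\kappa_r$ of $\zz^r$ such that $\kappa_2,\dots,\kappa_r$ is a basis of $\ker\ell$. Set $v_i:=u^{\kappa_i}$. By (S1), we have $\gamma=(v_1,\dots,v_r)$. The elements $v_2,\dots,v_r$ are units for $\nu$. If their residues are algebraically dependent over $\cc$, then $(v_2,\dots,v_r)$ vanishes over $L$ by (S3) and (S4). Hence, so does $\gamma$.

Assume that these residues are algebraically independent. Then, the terms of smallest valuation in a nonzero Laurent polynomial in $u_1,\dots,u_r$ cannot cancel. In particular, $\nu(h)$ is the minimum of $\ell$ on the Newton polytope of $h$. As $\mu$ is an interior point and $\ell\neq0$, we obtain $\nu(u^\mu)>\nu(h)$. By Hensel's lemma, there is $\sigma\in L^*$ with
\[
u^\mu+sh=\sigma^2h.
\]
Thus, equation~\eqref{eq:quadric} reads
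\[
\sum_{e\in I}u^e\xi_e^2+\sum_{e\notin I}u^e(\sigma h_e)^2=0.
\]
Some $h_e$ is nonzero, so this is a non-trivial zero of the Pfister form. By (S5), the class $\gamma$ vanishes over $L$.\\

\noindent{\it Step 2:} In this step, we treat the case $\ell=0$ and deduce (1) and (2).\\

Now all the $u_i$ are units for $\nu$. If their residues are algebraically dependent, then $\gamma$ vanishes over $L$ by (S3) and (S4). Otherwise, $\nu$ is trivial on $K$, and $K\subseteq k$. If $\nu(\xi_e)\geq0$ for every $e\in I$, then $\nu$ has a center on $Q$. If not, choose $e_0\in I$ for which $\nu(\xi_{e_0})<0$ is minimal. Dividing~\eqref{eq:quadric} by $\xi_{e_0}^2$ and taking residues, we obtain a non-trivial zero over $k$ of the subform $\sum_{e\in I}u^e\xi_e^2$ of the Pfister form. By (S5) and (S4), the class $\gamma$ vanishes over $L$. This proves (1).

If $\nu$ is trivial on $K$, then $\gamma$ is a symbol of units. So the residue of $\gamma$ at $\nu$ is zero in both alternatives of (1). This proves (2).\\

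\noindent{\it Step 3:} In this step, we prove (3) by letting $s$ tend to zero.\\

Assume that $\gamma=0$. Then $\gamma$ already vanishes over $F(u)(Q)$ for some subfield $F\subset\cc$ that is finitely generated over $\overline{\qq}(s)$. Extend the $s$-adic valuation of $\overline{\qq}(s)$ to a discrete valuation of $F$, with valuation ring $\mathcal{O}$ and residue field $F_0$. Equation~\eqref{eq:quadric} defines a hypersurface in $\mathbb{G}_m^r\times\Aff^I$ that is flat over $\mathcal{O}$. Its special fiber is integral, with function field $F_0(u)(Q_0)$, where $Q_0$ is the quadric
\[
\sum_{e\in I}u^e\xi_e^2+u^\mu=0.
\]
The local ring at the generic point of the special fiber is a discrete valuation ring in which the $u_i$ are units. By (S4), the symbol $(u_1,\dots,u_r)$ vanishes over $F_0(u)(Q_0)$.

Write $\mu=e_1+2\kappa$ with $e_1\in I$. Setting $\xi_{e_1}=\sqrt{-1}\,u^\kappa$ and the other coordinates equal to zero, we obtain an $F_0(u)$-point of $Q_0$. The projective closure of $Q_0$ is a smooth quadric. Hence, $F_0(u)(Q_0)$ is purely transcendental over $F_0(u)$. This contradicts (S2).
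\end{proof}

\subsection{Special members}\label{subsec:special}
In this subsection, we return to the notation of Section~\ref{sec:construction}. The degrees of $b_0$, $c_0$, and $t$ form a basis of $\zz^3$. Setting $b_0=c_0=t=1$, we identify the open set
\[
U:=\{b_0c_0t\neq0\}\subset W
\]
with the affine space with coordinates $b_1,\dots,b_p,c_1,\dots,c_q,y,z,w$. Let $b^\beta$ be a monomial in $b_1,\dots,b_p$ of degree $|\beta|$, and let $c^\theta$ be a monomial in $c_1,\dots,c_q$ of degree $|\theta|$. Homogenizing with respect to $b_0,c_0,t$, we see that the following monomials on $U$ extend to sections of $2A$:
\begin{equation}\label{eq:monomials}
\begin{array}{lll}
b^\beta z^2 & \text{with} & |\beta|\leq2,\\[2pt]
b^\beta c^\theta y^kw^2 & \text{with} & |\theta|+k\leq2\ \text{ and }\ |\beta|+ak\leq2a-2,\\[2pt]
b^\beta c^\theta y^k & \text{with} & |\theta|+k\leq4\ \text{ and }\ |\beta|+ak\leq4a.
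\end{array}
\end{equation}

\begin{proposition}\label{prop:irrational}
Assume that $(a,p,q)$ is either $(2,1,0)$ or $(1,5,2)$. Then, for very general $g$, the variety $X_g$ is not stably rational.
\end{proposition}

\begin{proof}
Fix a transcendental number $s$. In each case, we choose a section $g_0$ of $2A$ and some of the coordinates of $U$, which play the role of $u_1,\dots,u_r$. We check that, after replacing $x$ with $\sqrt{-1}\,x$, the equation $x^2=g_0$ has the form~\eqref{eq:quadric}, where the $\xi_e$ are $x$ and the remaining coordinates of $U$. We identify $e\in\{0,1\}^r$ with the squarefree monomial $u^e$.\\

\noindent\textit{Case 1:} In this case, we take $(a,p,q)=(2,1,0)$.\\

The coordinates of $U$ are $b_1,y,z,w$. We set $(u_1,u_2):=(b_1,y)$ and
\[
h:=b_1y(1+b_1^2+y)^2,\qquad g_0:=b_1z^2+yw^2+b_1^2y^2+sh.
\]
Every monomial $b_1^iy^k$ of $b_1^2y^2+sh$ satisfies $i+2k\leq7$. By~\eqref{eq:monomials}, the polynomial $g_0$ is a section of $2A$. The coefficients of $x^2,z^2,w^2$ form the set
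\[
I=\{1,\ b_1,\ y\},
\]
which does not contain $b_1y$. The Newton polygon of $h$ is the triangle with vertices $(1,1)$, $(5,1)$, and $(1,3)$. It contains $\mu=(2,2)$ in its interior. Finally, $u^\mu=b_1^2y^2$ is a square and $1\in I$. So the hypotheses of Proposition~\ref{prop:quadric} are satisfied.\\

\noindent\textit{Case 2:} In this case, we take $(a,p,q)=(1,5,2)$.\\

The coordinates of $U$ are $b_1,\dots,b_5,c_1,c_2,y,z,w$. We set
\[
(u_1,u_2,u_3,u_4):=(b_1,b_2,c_1,c_2),\qquad u^\mu:=b_1^2b_2c_1^2c_2,
\]
and
\begin{align*}
h&:=u^\mu\left(b_1+b_2+c_1+c_2+\frac{1}{b_1b_2c_1c_2}\right),\\
g_0&:=b_1z^2+c_1w^2+b_2c_2y^2+b_1b_2b_3^2+c_1c_2b_4^2+b_1c_2b_5^2+u^\mu+sh.
\end{align*}
Note that $h$ is a polynomial of degree at most $4$ in the $b_i$ and at most $4$ in the $c_j$. By~\eqref{eq:monomials}, the polynomial $g_0$ is a section of $2A$. The coefficients of the squares of $x,z,w,y,b_3,b_4,b_5$ are the seven distinct monomials
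\[
I=\{1,\ b_1,\ c_1,\ b_2c_2,\ b_1b_2,\ c_1c_2,\ b_1c_2\}.
\]
The squarefree parts of the five monomials of $h$ are
\[
b_1b_2c_2,\quad c_2,\quad b_2c_1c_2,\quad b_2,\quad b_1c_1.
\]
They are pairwise distinct and none of them lies in $I$, so $h$ has the required form. The Newton polytope of $h$ is a $4$-dimensional simplex with barycenter $\mu$. The squarefree part of $u^\mu$ is $b_2c_2\in I$. So the hypotheses of Proposition~\ref{prop:quadric} are satisfied.\\

We finish the argument in both cases at once. Set $Y:=X_{g_0}$. This scheme is integral, since it is a flat double cover of $W$ and $g_0|_U$ is not a square. The quadric $Q$ is the generic fiber of the morphism
\[
(u_1,\dots,u_r)\colon\pi^{-1}(U)\longrightarrow\Aff^r.
\]
In particular, we have $\cc(Y)=K(Q)$. By Proposition~\ref{prop:quadric}, the class $\gamma\in H^r(\cc(Y))$ is nonzero and unramified. As $Q$ is smooth over $K$, every point of $Q$ is a regular point of $Y$. Thus, a divisorial valuation centered in $Y_{\rm sing}$ has no center on $Q$. By Proposition~\ref{prop:quadric}.(1), the class $\gamma$ vanishes over the completion at every such valuation. We conclude by Theorem~\ref{thm:degeneration} and Remark~\ref{rem:valuations}.
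\end{proof}

We are ready to prove the main results.

\begin{proof}[Proof of Theorem~\ref{introthm:smooth}]
Take $(a,p,q)=(2,1,0)$ and let $g$ be very general. Then $X_g$ has dimension $4$. Set $X:=X_g\times\pp^{n-4}$. By Proposition~\ref{prop:irrational}, the variety $X$ is not stably rational. By Proposition~\ref{prop:complexity}, it is smooth and of Fano type, and its class group is torsion-free.

Let $B_X$ be the sum of the pull-backs of the boundary in Proposition~\ref{prop:complexity} and of the toric boundary of $\pp^{n-4}$. Then $(X,B_X)$ is log Calabi--Yau and $c(X,B_X)\leq\frac32$. On the other hand, $X$ is irrational, so Theorem~\ref{introthm:BMSZ-rational} gives $\hat{c}(X)\geq\frac32$. Hence, we have $\hat{c}(X)=c(X,B_X)=\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:Fano}]
Take $(a,p,q)=(1,5,2)$ and let $g$ be very general. By Lemma~\ref{lem:fano}, the product $X:=X_g\times\pp^{n-10}$ is a smooth Fano variety of dimension $n$. By Proposition~\ref{prop:irrational}, it is not stably rational. The equality $\hat{c}(X)=\frac32$ follows as in the previous proof.
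\end{proof}

\section{Examples and Questions}

In this section, we discuss the role of smoothness and the cases that remain open. The first example shows that a singular counterexample need not survive a resolution, even if its class group is torsion-free.

\begin{example}\label{ex:singular}
Let $f$ be a general cubic form in four variables. Consider the threefold
\[
X:=\{x^2=f(b^2,y_1,y_2,y_3)\}\subset\pp(1,2,2,2,3),
\]
where $b$ has weight $1$ and $x$ has weight $3$. Its class group is $\zz$. It is a double cover of $\pp^3$ branched along $\{y_0f=0\}$, where $y_0=b^2$. The divisor
\[
B:=\{b=0\}+\tfrac12\{y_1y_2y_3=0\}
\]
defines a log Calabi--Yau pair with $c(X,B)=\frac32$. The chart $b=1$ shows that $X$ is birational to the smooth cubic threefold $x^2y_0=f(y_0,y_1,y_2,y_3)$. Hence, $X$ is irrational by~\cite{CG72}.

The variety $X$ has transversal $A_1$ singularities along the curve $\{b=x=0\}$. Blowing up this curve gives a resolution whose exceptional divisor has coefficient $\frac12$ in the log pull-back of $(X,B)$. The resulting smooth pair has complexity exactly $2$, so it does not contradict Conjecture~\ref{conj:rational}.
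\end{example}

The second example shows that our irrational fourfolds deform to rational ones.

\begin{example}\label{ex:rational}
Take $(a,p,q)=(2,1,0)$. Let $\Lambda\subset|2A|$ be the linear system of sections~\eqref{eq:g} for which $g_{tt}$ is a constant multiple of $y^4$. Its base locus lies in the union of the locus $Z$ from Lemma~\ref{lem:smooth} and the curve $\{y=z=w=0\}$. Along this curve, $g_{zt}$ and $g_{wt}$ restrict to general binary quintics, which have no common zero. Thus, a general member of $\Lambda$ is smooth.

After rescaling, we may assume that $g_{tt}=y^4$. Then, the quadric bundle $X_g\rightarrow S$ has the section $\{z=w=0,\ x=y^2t\}$, so $X_g$ is rational. It is deformation equivalent to the fourfolds of Theorem~\ref{introthm:smooth}, so it has Picard rank $3$. Since $\Lambda$ contains $\{yzw=0\}$, Lemma~\ref{lem:double-cover} gives $\hat{c}(X_g)\leq\frac32$.
\end{example}

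A quadric surface bundle over a rational curve is rational, so our construction does not reach dimension $3$.

\begin{question}
Does Conjecture~\ref{conj:rational} hold for smooth threefolds?
\end{question}

We have no reason to believe that the dimension in Theorem~\ref{introthm:Fano} is optimal.

\begin{question}
What is the smallest dimension of an irrational Fano manifold of absolute complexity less than $2$?
\end{question}

\end{document}
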